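\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarkintro}[theoremintro]{Remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bM}{\mathbf M}
\newcommand{\KM}{\mathbf K^{\rm M}}
\newcommand{\KMW}{\mathbf K^{\rm MW}}
\newcommand{\piA}{\pi^{\A^1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

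\title[The motivic Matsumoto theorem]{Punctured affine $3$-space and the
motivic version of Matsumoto's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42, 20G15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Morel and Sawant describing the
$\A^1$-fundamental group of a split reductive group over any field. Outside a
closed subset of codimension at least three, a split, almost simple, simply
connected group of rank $r\geq 2$ fibres over $\A^3-\{0\}$. The fibre is the
product of an affine space and a group of the same kind of rank $r-1$. The
theorem follows by induction on the rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem of
Morel and Sawant \cite[Theorem 1]{MS}. For a split reductive group $G$, let
$G_{\rm sc}$ be the simply connected cover of its derived group and let $\mu$
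be the kernel of $G_{\rm sc}\to G$. An almost simple, simply connected split
group is \emph{of symplectic type} if it is isomorphic to $\Sp_{2n}$ for some
$n\geq 1$.

\begin{theoremintro}\label{thm:intro}
Let $G$ be a split reductive group over a field $k$. There is an exact
sequence of Nisnevich sheaves of abelian groups
\[
1\to\piA_1(G_{\rm sc})\to\piA_1(G)\to\mu\to 1 .
\]
If $G$ is semisimple, almost simple and simply connected, then $\piA_1(G)$ is
isomorphic to $\KMW_2$ when $G$ is of symplectic type, and to $\KM_2$
otherwise.
\end{theoremintro}

The first assertion comes from a single torsor under a split torus (Section
\ref{sec:reductive}). The substance of the theorem is the second assertion.

\begin{remarkintro}
Matsumoto \cite{Matsumoto} found the same dichotomy in the universal central
extension of the abstract group $G(k)$, and Brylinski and Deligne \cite{BD}
classified the central extensions of $G$ by the sheaf $\mathbf K_2$. Over
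infinite fields and in rank at least two, Voelkel and Wendt \cite{VW} obtained
the group of sections $\piA_1(G)(k)$ from Matsumoto's theorem and affine
representability. For the classical groups and for $G_2$, the sheaf
$\piA_1(G)$ is accessible through homogeneous spaces that are motivic spheres;
see \cite[Theorem 7.20]{Morel}, \cite{Wendt}, \cite{AF} and
\cite[Proposition 3.4.1]{AHW}. The general case is proved in \cite{MS} by
constructing cellular $\A^1$-homology, orienting the Bruhat cells and computing
two differentials. A second route, through the cellular homology of $G/T$ and
a spectral sequence, is announced there. None of these computations is used
below.
\end{remarkintro}

Here is the idea of the proof. Let $G$ be almost simple and simply connected of
rank at least two. Delete a suitable end vertex of its Dynkin diagram, and let
$G'\subset G$ be the corresponding subgroup. The quotient $G/G'$ is usually not
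a motivic sphere. But after a closed subset of codimension at least three is
removed, it is always an affine space bundle over $\A^3-\{0\}$. Such a subset
does not affect $\piA_1(G)$, so there is an exact sequence
\begin{equation}\label{eq:key}
\KMW_3\to\piA_1(G')\to\piA_1(G)\to 0 .
\end{equation}
There is no need to compute the first arrow, because \emph{every} morphism
$\KMW_3\to\KM_2$ is zero. By induction, \eqref{eq:key} places $\piA_1(G)$
between $\KMW_2=\piA_1(\SL_2)$ and its quotient $\KM_2$. Conjugation by the
torus shows that it is $\KM_2$ unless $G$ is symplectic, and the symplectic
groups act transitively on punctured affine spaces. We thus obtain the precise
form of the theorem \cite[Theorems 6 and 5.1]{MS}.

\begin{theoremintro}\label{thm:precise}
Let $G$ be a split, semisimple, almost simple, simply connected group over a
field $k$, with split maximal torus $T$ and Borel subgroup $B\supset T$. Let
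$\alpha$ be a long simple root, let $S_\alpha$ be the subgroup generated by
$U_{\alpha}$ and $U_{-\alpha}$, and choose an isomorphism
$\iota:\SL_2\to S_\alpha$. Then
\[
\iota_*:\KMW_2=\piA_1(\SL_2)\to\piA_1(G)
\]
is an epimorphism. Moreover:
\begin{enumerate}[label=$(\alph*)$]
\item If $G$ is not of symplectic type, then $\iota_*$ induces an isomorphism
$\KM_2\to\piA_1(G)$, which is independent of $T$, $B$, $\alpha$ and $\iota$.
\item If $G$ is of symplectic type, then $\iota_*$ is an isomorphism. Changing
$\iota$ multiplies it by $\la u\ra$ for some $u\in k^\times$.
\end{enumerate}
\end{theoremintro}

\begin{remarkintro}
Several of our ingredients are old. That only the Bruhat cells of codimension
at most two matter is basic to both \cite{BD} and \cite{MS}. Lowering the rank
by following a highest weight vector is the method of the Chevalley--Matsumoto
decomposition \cite{Matsumoto} and of Stein's stability theorems \cite{Stein}.
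The conjugation argument is the classical reason why Steinberg symbols are
bimultiplicative outside the symplectic case \cite{Steinberg, Matsumoto}. What
we believe to be new is the fibration of Proposition \ref{prop:fibration}, which
exists in every type and every characteristic, and its use through
\eqref{eq:key}.
\end{remarkintro}

\subsubsection*{\bf Conventions and notation}
Sheaves and cohomology are taken on the Nisnevich site of smooth $k$-schemes,
and groups are pointed by $1$. A root is \emph{long} if it has maximal length
in its irreducible root system. We write $[u]\in\KMW_1$ for the symbol of a unit
$u$ and put $\la u\ra=1+\eta[u]$. This element is central, and
$[uv]=[u]+\la u\ra[v]$. We denote by $q:\KMW_2\to\KM_2$ the projection, which is
the cokernel of $\eta:\KMW_3\to\KMW_2$.

Pullback of sheaves from a perfect field to any extension field is exact. It
preserves strict $\A^1$-invariance and is compatible with $\A^1$-homotopy
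sheaves and with $\KMW_n$ and $\KM_n$; see \cite[Appendix A]{Hoyois}. A split
group with its root subgroups is defined over the prime field. As in \cite{MS},
we may therefore assume that $k$ is \emph{perfect}, and we do so except where
an arbitrary field is mentioned.

\section{Preliminaries on \texorpdfstring{$\A^1$}{A1}-homotopy sheaves}

\subsection{Foundational results}
The following is all that we need from $\A^1$-algebraic topology. Here $X$ is a
smooth $k$-scheme and $\bM$ is a strictly $\A^1$-invariant sheaf. Over finite
fields, \cite{Morel} is to be read together with \cite{HK}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:pi1} Let $X$ be pointed. If $\piA_1(X)$ is abelian, for instance
if $X$ is a group, then it is strictly $\A^1$-invariant \cite[Theorems 5.46 and
6.1]{Morel}. If $X$ is $\A^1$-connected, there is a natural isomorphism
$H^1(X,\bM)=\Hom(\piA_1(X),\bM)$. This last fact holds over any field, because
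$K(\bM,1)$ is $\A^1$-local \cite[Appendix B]{Morel}.

\item\label{F:gersten} The cohomology $H^*(X,\bM)$ is computed by the
Rost--Schmid complex, whose term of degree $i$ is a sum over the points of
codimension $i$ \cite[Corollary 5.43]{Morel}. Hence a section of $\bM$ that
vanishes at the generic points is zero, and $H^1(X,\bM)$ is unchanged when a
closed subset of codimension at least $3$ is removed.

\item\label{F:free} For $n\geq1$, evaluation on the symbol $[u_1]\cdots[u_n]$
identifies $\Hom(\KMW_n,\bM)$ with the group $\bM_{-n}(k)$ of sections of $\bM$
over $\G_m^n$ that vanish whenever a coordinate equals $1$
\cite[Theorem 3.37]{Morel}.

\item\label{F:sphere} For $n\geq 2$, the scheme $\A^n-\{0\}$ is
$\A^1$-$(n-2)$-connected and $\piA_{n-1}(\A^n-\{0\})=\KMW_n$
\cite[Theorem 6.40]{Morel}.

\item\label{F:torsor} Let $H$ be an $\A^1$-connected algebraic group or a split
torus, and let $E\to X$ be a pointed, Zariski locally trivial $H$-torsor. Then
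$E\to X\to BH$ is an $\A^1$-fibre sequence \cite[Theorem 6.50]{Morel}. In
particular there is an exact sequence
\[
\piA_2(X)\to\piA_1(H)\to\piA_1(E)\to\piA_1(X)\to\piA_0(H)\to\piA_0(E)
\to\piA_0(X).
\]

\item\label{F:MV} A Zariski locally trivial bundle of affine spaces is an
$\A^1$-weak equivalence, and $X\to\piA_0(X)$ is an epimorphism. Both facts hold
over any field \cite{MV}.
\end{enumerate}

The successive contractions of $\KM_2$ are $\G_m$, $\Z$ and $0$; the first of
these comes from Milnor's description of $K_2(F(t))$
\cite[Theorem 2.3]{Milnor}. So \ref{F:free} gives
\begin{equation}\label{eq:vanishing}
\Hom(\KMW_3,\KM_2)=(\KM_2)_{-3}(k)=0 .
\end{equation}

\subsection{Inner automorphisms and the rank 1 case}
For the structure theory and the representations of split groups we refer to
\cite[Part II]{Jantzen} and \cite{Springer}. We write $\Delta$ for the set of
simple roots, $W$ for the Weyl group, and $U$, $U^-$ for the unipotent radicals
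of $B$ and its opposite. The root subgroups are parametrized by
$x_\gamma:\G_a\to U_\gamma$ in the usual way, so that
\begin{equation}\label{eq:n}
n_\gamma(u)=x_\gamma(u)x_{-\gamma}(-u^{-1})x_\gamma(u)
\end{equation}
lifts the reflection $s_\gamma$ and $\gamma^\vee(u)=n_\gamma(u)n_\gamma(-1)$.
Each $w\in W$ is lifted to a product $\dot w$ of elements $n_\gamma(1)$. The
translates $\dot wU^-TU$ of the big cell cover $G$.

The next two lemmas are well known; the second is
\cite[Remark 7]{MS}.

\begin{lemma}\label{lem:inner}
A split, semisimple, simply connected group $G$ over any field $F$ is
$\A^1$-connected, and conjugation by an element of $G(F)$ is the identity on
$\piA_1(G)$.
\end{lemma}

\begin{proof}
Let $R$ be a local $F$-algebra and $g\in G(R)$. Then $g$ lies in some
$\dot wU^-TU$, and $T=\prod_{\gamma\in\Delta}\gamma^\vee(\G_m)$ because $G$ is
simply connected. So $g$ is a product $\prod_i x_{\gamma_i}(a_i)$, and the path
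$g(s)=\prod_i x_{\gamma_i}(sa_i)$ joins $1$ to $g$. By \ref{F:MV}, $G$ is
$\A^1$-connected. For $R=F$, conjugation by $g(s)$ is a pointed homotopy from
the identity to conjugation by $g$.
\end{proof}

The first column $(x,y):\SL_2\to\A^2-\{0\}$ is an $\A^1$-bundle, so
$\piA_1(\SL_2)=\KMW_2$. The isomorphism in \ref{F:sphere} comes from the cover by
$\{x\neq0\}$ and $\{y\neq0\}$, which presents $\A^2-\{0\}$ as the suspension of
$\G_m\wedge\G_m$. Under \ref{F:pi1}, it corresponds to the class
$\xi\in H^1(\A^2-\{0\},\KMW_2)$ of the \v Cech cocycle $[x][y]$.

\begin{lemma}\label{lem:SL2}
Over any field $F$, and for $u\in F^\times$, the automorphism
\[
\sigma_u:\begin{pmatrix}x&x'\\y&y'\end{pmatrix}\mapsto
\begin{pmatrix}x&u^{-1}x'\\uy&y'\end{pmatrix}
\]
of $\SL_2$ acts on $\piA_1(\SL_2)=\KMW_2$ as multiplication by $\la u\ra$.
\end{lemma}

\begin{proof}
The class $\sigma_u^*\xi$ is represented by $[x][uy]=[x][u]+\la u\ra[x][y]$.
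The term $[x][u]$ extends to $\{x\neq 0\}$, so it is a coboundary. Thus
$\sigma_u^*\xi=\la u\ra\xi$.
\end{proof}

\section{A fibration associated with the Bruhat decomposition}

In this section $G$ is split, semisimple, almost simple and simply connected,
of rank at least two. We fix an end vertex $\delta$ of its Dynkin diagram whose
unique neighbour $\beta$ is at least as long as $\delta$. Thus
\begin{equation}\label{eq:delta}
\la\delta,\beta^\vee\ra=-1 .
\end{equation}
We use the following notation.

\medskip
\begin{tabular}{ll}
$\varpi$ & the fundamental weight attached to $\delta$\\
$P=LN$ & the standard parabolic whose Levi $L$ has simple roots
$\Delta-\{\delta\}$\\
$G'$ & the derived group of $L$\\
$\Psi$ & the set of roots of $N$, that is, the roots $\gamma$ with
$\la\varpi,\gamma^\vee\ra>0$\\
$N^-$ & the unipotent radical of the opposite parabolic\\
$V$, $v$ & the simple $G$-module of highest weight $\varpi$, and a highest
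weight vector
\end{tabular}
\medskip

The group $G'$ is split and simply connected, and it is almost simple because
$\delta$ is an end vertex. The group $P$ acts on $v$ through $\varpi$, so $N$
and $G'$ fix $v$. Multiplication gives an isomorphism onto an open subscheme of
$G$:
\begin{equation}\label{eq:bigcell}
N^-\times\G_m\times N\times G'\xrightarrow{\ \simeq\ }N^-P,\qquad
(n,c,n',h)\mapsto n\,\delta^\vee(c)\,n'h .
\end{equation}

\subsection{The cells of codimension at most 2}
The Bruhat decomposition reads $G=\coprod_w U^-\dot wP$, where $w$ runs through
the elements of minimal length in the cosets of the stabilizer of $\varpi$ in
$W$. The cell of $w$ has codimension $\ell(w)$. Every reduced expression of
such a $w\neq1$ ends in $s_\delta$, and $s_\delta$ commutes with every simple
reflection except $s_\beta$. So the cells of codimension at most two are those
of
\[
w_1=1,\qquad w_2=s_\delta,\qquad w_3=s_\beta s_\delta .
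\]
By \eqref{eq:delta}, the weights $\lambda_i=w_i\varpi$ are
\[
\lambda_1=\varpi,\qquad\lambda_2=\varpi-\delta,\qquad
\lambda_3=\varpi-\delta-\beta .
\]
Since $\delta+\beta=s_\beta\delta$, \emph{any two of them differ by a root}.

The weight space of $\lambda_i$ in $V$ is the line spanned by $\dot w_iv$. Let
$f_i(g)$ be the coefficient of $\dot w_iv$ in the weight decomposition of $gv$.
These functions are generalized minors in the sense of \cite{FZ}. They define a
morphism
\[
f=(f_1,f_2,f_3):G\to\A^3,
\]
which is invariant under right translation by $G'$. We put
$\Omega=f^{-1}(\A^3-\{0\})$.

\begin{lemma}\label{lem:codim}
The open subscheme $\{f_i\neq0\}$ is $\dot w_iN^-P$, and $G-\Omega$ has
codimension at least $3$.
\end{lemma}

\begin{proof}
For $g\in U^-\dot wP$, the vector $gv$ is the sum of a nonzero vector of weight
$w\varpi$ and of vectors of lower weight. Hence $f_i$ vanishes nowhere on the
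cell of $w_i$, which gives the second claim. It also follows that $f_1$
vanishes on every cell other than $U^-P=N^-P$. The first claim now follows from
$f_i(g)=f_1(\dot w_i^{-1}g)$.
\end{proof}

\subsection{Local triviality}
Order $\Psi$ by increasing height, and take coordinates $t=(t_\gamma)$ on $N^-$
by writing $n(t)=\prod_{\gamma\in\Psi}x_{-\gamma}(t_\gamma)$. Recall that for a
root $\gamma$ and a vector $e\in V$ of weight $\lambda$,
\begin{equation}\label{eq:rootaction}
x_\gamma(s)e=e+\sum_{m\geq1}s^me_m,\qquad
\text{with $e_m$ of weight $\lambda+m\gamma$.}
\end{equation}

\begin{lemma}\label{lem:triangular}
Let $\gamma$ be a root with $\la\varpi,\gamma^\vee\ra=1$, and let $e$ span the
weight space of $s_\gamma\varpi=\varpi-\gamma$. The coefficient of $e$ in
$n(t)v$ is $at_\gamma+Q$, where $a\in k^\times$ and $Q$ is a polynomial in the
coordinates $t_{\gamma'}$ with $\gamma'$ of smaller height than $\gamma$.
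\end{lemma}

\begin{proof}
By \eqref{eq:rootaction}, a monomial $\prod t_{\gamma'}^{m_{\gamma'}}$ can occur
only if $\sum m_{\gamma'}\gamma'=\gamma$. Such a monomial either is $t_\gamma$
or involves only roots of smaller height. It remains to see that $a\neq0$.
Since $U_\gamma$ fixes $v$, formula \eqref{eq:n} gives
\[
x_{-\gamma}(-1)v=x_\gamma(-1)\,n_\gamma(1)v .
\]
The component of weight $\varpi-\gamma$ is $-ae$ on the left, and it is the
nonzero vector $n_\gamma(1)v$ on the right.
\end{proof}

\begin{proposition}\label{prop:fibration}
Put $d=|\Psi|$, and let $D_i\subset\A^3$ be the locus where the $i$th
coordinate is nonzero. For $i=1,2,3$, there is a right $G'$-equivariant
isomorphism over $D_i$
\[
f^{-1}(D_i)\cong D_i\times\A^{2d-2}\times G' .
\]
Consequently, $\Omega\to\Omega/G'$ is a Zariski locally trivial $G'$-torsor, and
$\Omega/G'\to\A^3-\{0\}$ is an $\A^1$-weak equivalence.
\end{proposition}

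\begin{proof}
Fix $i$, and let $j$, $l$ be the other two indices. By Lemma \ref{lem:codim} and
\eqref{eq:bigcell}, the points of $f^{-1}(D_i)$ are uniquely written as
$g=\dot w_i\,n\,\delta^\vee(c)\,n'h$. Then $gv=c\,\dot w_inv$, so that
\[
f_i(g)=c,\qquad f_j(g)=c\,y_j(n),\qquad f_l(g)=c\,y_l(n),
\]
where $y_j(n)$ is the coefficient of $\dot w_i^{-1}\dot w_jv$ in $nv$, and
likewise for $y_l(n)$.

The vector $\dot w_i^{-1}\dot w_jv$ has weight $\varpi-\gamma_j$, where
$\gamma_j=w_i^{-1}(\lambda_i-\lambda_j)$ is a root. This weight is
$W$-conjugate to $\varpi$, so it has the same length as $\varpi$. This says
exactly that $\la\varpi,\gamma_j^\vee\ra=1$. Lemma \ref{lem:triangular}
therefore applies to $y_j$, and likewise to $y_l$, with $\gamma_l\neq\gamma_j$.
Replacing $t_{\gamma_j}$ and $t_{\gamma_l}$ by $y_j$ and $y_l$ is thus a
triangular change of coordinates on $N^-\cong\A^d$.

It follows that $(c,cy_j,cy_l)$ identifies $N^-\times\G_m$ with
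$D_i\times\A^{d-2}$. Since $N\cong\A^d$, we obtain the required isomorphism.
The last assertion follows from \ref{F:MV}.
\end{proof}

\begin{example}
For $G=\SL_n$, the map $f$ records, up to sign, the first three entries of the
first column. For $G$ of type $G_2$, the root $\delta$ is short and $d=5$. The
$14$-dimensional scheme $\Omega$ then fibres over $\A^3-\{0\}$ with fibre
$\A^8\times\SL_2$.
\end{example}

\subsection{The exact sequence}

\begin{proposition}\label{prop:sequence}
The inclusion $G'\subset G$ induces an exact sequence
\[
\KMW_3\xrightarrow{\ \partial\ }\piA_1(G')\to\piA_1(G)\to0 .
\]
\end{proposition}

\begin{proof}
The group $G'$ is $\A^1$-connected by Lemma \ref{lem:inner}. Apply
\ref{F:torsor} to the torsor $\Omega\to\Omega/G'$, and use Proposition
\ref{prop:fibration} and \ref{F:sphere} to identify the homotopy sheaves of the
base. We find that $\Omega$ is $\A^1$-connected and that
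\[
\KMW_3\to\piA_1(G')\to\piA_1(\Omega)\to1
\]
is exact. In particular $\piA_1(\Omega)$ is abelian, hence strictly
$\A^1$-invariant, as is $\piA_1(G)$. For every strictly $\A^1$-invariant sheaf
$\bM$, Lemma \ref{lem:codim}, \ref{F:pi1} and \ref{F:gersten} give
\[
\Hom(\piA_1(G),\bM)=H^1(G,\bM)\xrightarrow{\ \simeq\ }H^1(\Omega,\bM)
=\Hom(\piA_1(\Omega),\bM).
\]
By the Yoneda lemma, $\piA_1(\Omega)\to\piA_1(G)$ is an isomorphism. (This is a
case of $\A^1$-excision; compare \cite{AD}.)
\end{proof}

\section{The main theorem}

\subsection{Simply connected groups}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
In Steps 1 to 3, the field $k$ is perfect and $\iota$ takes the upper and lower
unitriangular subgroups to $U_\alpha$ and $U_{-\alpha}$. Step 4 removes these
restrictions.

\smallskip
\emph{Step 1. The morphism $\iota_*$ is an epimorphism, and $q=\rho\circ\iota_*$
for some $\rho:\piA_1(G)\to\KM_2$.}
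We argue by induction on the rank, the case of rank one being clear. In higher
rank there is an end vertex $\delta\neq\alpha$ satisfying \eqref{eq:delta}.
Indeed, if $G$ is simply laced, any end vertex other than $\alpha$ will do.
Otherwise the Dynkin diagram is a chain with a short root at one end, and we
take that root.

The root $\alpha$ is a long simple root of the corresponding subgroup $G'$. By
induction, $\KMW_2\to\piA_1(G')$ is an epimorphism and $q$ factors through a
morphism $\rho':\piA_1(G')\to\KM_2$. By Proposition \ref{prop:sequence},
$\iota_*$ is an epimorphism. By \eqref{eq:vanishing}, $\rho'\circ\partial=0$, so
$\rho'$ descends to the required $\rho$.

\smallskip
\emph{Step 2. If $G$ is not of symplectic type, then $\iota_*$ induces an
isomorphism $\KM_2\to\piA_1(G)$.}
There is a root $\gamma$ with $\la\alpha,\gamma^\vee\ra=-1$. In type $G_2$, the
long roots form a system of type $A_2$. In the other non-symplectic types,
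$\alpha$ has a long neighbour in the Dynkin diagram.

Work over the function field $F=k(u,a,b)$ of $\G_m^3$. Conjugation by
$\gamma^\vee(u)$ multiplies the parameter of $U_\alpha$ by $u^{-1}$ and that of
$U_{-\alpha}$ by $u$, so it transforms $\iota$ into $\iota\circ\sigma_u$. Lemmas
\ref{lem:inner} and \ref{lem:SL2} give $\iota_*\circ\la u\ra=\iota_*$ over $F$.
Hence
\[
\iota_*(\eta[u][a][b])=\iota_*(\la u\ra[a][b])-\iota_*([a][b])=0
\quad\text{in }\piA_1(G)(F).
\]
By \ref{F:gersten} and \ref{F:free}, the morphism
$\iota_*\circ\eta:\KMW_3\to\piA_1(G)$ is zero. So $\iota_*=\bar\iota\circ q$ for
an epimorphism $\bar\iota:\KM_2\to\piA_1(G)$. By Step 1 we have
$\rho\circ\bar\iota\circ q=q$, so $\rho\circ\bar\iota$ is the identity, and
$\bar\iota$ is an isomorphism.

\smallskip
\emph{Step 3. If $G=\Sp_{2n}$, then $\iota_*$ is an isomorphism.}
Here $S_\alpha$ is the first term of the standard chain
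$\Sp_2\subset\Sp_4\subset\dots\subset\Sp_{2n}$. The quotient
$\Sp_{2m}/\Sp_{2m-2}$ is the scheme of pairs of vectors $(e,e')$ with symplectic
product $1$. Over a local ring such a pair extends to a symplectic basis, so
the $\Sp_{2m-2}$-torsor over this quotient is Zariski locally trivial. The map
$(e,e')\mapsto e$ is an affine space bundle over $\A^{2m}-\{0\}$, which is
$\A^1$-$2$-connected for $m\geq2$. By \ref{F:torsor}, each inclusion in the
chain induces an isomorphism on $\piA_1$.

\smallskip
\emph{Step 4. Arbitrary fields, and dependence on choices.}
Over any field $k$, base change from the prime field gives the conclusions of
Steps 1 to 3 for one choice of $\iota$. Any other choice differs from it by an
element of $\PGL_2(k)$, that is, by the composite of some $\sigma_u$ and
conjugation by an element of $\SL_2(k)$. By Lemmas \ref{lem:inner} and
\ref{lem:SL2}, this multiplies $\iota_*$ by $\la u\ra$. This completes the proof
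of $(b)$. It also shows that the isomorphism in $(a)$ does not depend on
$\iota$, since $\la u\ra$ acts trivially on $\KM_2$.

Finally, split maximal tori are conjugate under $G(k)$, and $W$ is transitive on
the long roots. So all the subgroups $S_\alpha$ in question are conjugate under
$G(k)$. By Lemma \ref{lem:inner}, the isomorphism in $(a)$ does not depend on
$T$, $B$ or $\alpha$ either.
\end{proof}

\begin{remark}
We have identified $\piA_1(S_\alpha)$ with $\KMW_2$ through an isomorphism of
groups $\SL_2\cong S_\alpha$. With this normalization, no sign depending on
$\alpha$ appears in $(a)$; compare \cite[Remark 5.2]{MS}.
\end{remark}

\subsection{Reductive groups}\label{sec:reductive}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The second assertion is contained in Theorem \ref{thm:precise}. For the first,
we may again assume that $k$ is perfect. Let $\varphi:G_{\rm sc}\to G$ be the
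canonical homomorphism. The group $T_{\rm sc}=\varphi^{-1}(T)$ is a split
maximal torus of $G_{\rm sc}$ containing $\mu$. Consider
\[
G_{\rm sc}\times T\to G,\qquad(g,t)\mapsto\varphi(g)t,
\]
with $s\in T_{\rm sc}$ acting on the source by
$(g,t)\mapsto(gs,\varphi(s)^{-1}t)$.

The map $\varphi$ respects the Bruhat decomposition and is an isomorphism on
$U$ and on $U^-$. Over the open subscheme $\dot wU^-UT$, our morphism is
therefore the product of the identity of $U^-\times U$ with
\[
T_{\rm sc}\times T\to T,\qquad(s,t)\mapsto\varphi(s)t .
\]
So it is a Zariski locally trivial $T_{\rm sc}$-torsor.

A split torus is $\A^1$-rigid: it is its own $\piA_0$, and its higher
$\A^1$-homotopy sheaves vanish. Since $G_{\rm sc}$ is $\A^1$-connected,
\ref{F:torsor} yields the exact sequence
\[
1\to\piA_1(G_{\rm sc})\to\piA_1(G)\to T_{\rm sc}
\xrightarrow{\ s\,\mapsto\,\varphi(s)^{-1}\ }T .
\]
The kernel of the last map is the sheaf represented by $\mu$, whether or not
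$\mu$ is smooth.
\end{proof}

\end{document}
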